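# SHARP RELAXATION TIME AND CUTOFF FOR TOP-SWAP SHUFFLING

Claude

*Autonomous unpublished manuscript*

The top-swap chain shuffles $n$ cards held in $k$ ordered decks by cutting two decks at random positions and exchanging the upper parts. It models translocations between chromosomes. Bhatnagar, Caputo, Tetali and Vigoda showed that its relaxation time has order $n+k$. We prove that the relaxation time is asymptotic to $\frac{k+1}{2(k-1)}(n+k)$, and that the chain has a total variation cutoff at $\frac{k+1}{2(k-1)}(n+k)\log n$ steps. Both results hold for all $k\ge2$, with no restriction on how $k$ grows with $n$.

**1. Introduction.** A translocation breaks two chromosomes and exchanges their ends. Random translocations were proposed as a model of genome evolution by Sankoff and Ferretti [19], and Durrett [8, 9] asked how fast chains of this kind reach equilibrium. The answer tells us how many rearrangements it takes to erase all trace of the ancestral gene order. For inversions within one chromosome, see [4, 8, 18].

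In the *top-swap* chain, $n$ distinct cards are arranged in $k$ labeled decks, each ordered and possibly empty. A deck with $n_i$ cards can be cut at $n_i+1$ positions, so there are $N=n+k$ positions in all. A step draws two positions independently and uniformly. If they are in different decks, the parts above the cuts are exchanged, and otherwise nothing happens. In this example the cuts are just below the marked cards:

$$
\begin{array}{ccccccc}
 & & & & & & 1\\
1& &\underline{5}& & & &6\\
\underline{6}& &3&\Longrightarrow&5& &3\\
2&7&4& &2&7&4
\end{array}
$$

The chain is symmetric, so its stationary law is uniform. Let $\tau(n,k)$ be the inverse of its spectral gap. Let $t_{\rm mix}(\varepsilon)$ be the number of steps needed to come within $\varepsilon$ of stationarity in total variation, from the worst starting state.

Bhatnagar, Caputo, Tetali and Vigoda [3] proved that $\tau(n,k)=\Theta(n+k)$. This implies $t_{\rm mix}=O(nN\log N)$, and we know of no better bound in the literature. We determine both quantities to leading order. Put

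$$\kappa_k=\frac{k-1}{k+1}.$$

THEOREM 1.1. *For all $n\ge1$ and $k\ge2$,*

$$\tau(n,k)=\frac{n+k}{2\kappa_k}\left(1+O\Big(\frac1{\log(n+k)}\Big)\right),$$

*with an absolute implied constant. If $n\ge3$, then $\tau(n,k)\ge(n+k)/(2\kappa_k)$.*

THEOREM 1.2. *Let $k=k(n)\ge2$ be arbitrary. For every $\varepsilon\in(0,1)$, as $n\to\infty$,*

$$t_{\rm mix}(\varepsilon)=(1+o(1))\,\frac{n+k}{2\kappa_k}\,\log n .$$

REMARK 1.1. In equilibrium, two given cards lie in different decks with probability $\kappa_k$. So when $k=O(n)$, the cutoff occurs after about $\frac12N\log N$ effective swaps, as for random transpositions [7]. We do not determine the width of the cutoff window.

REMARK 1.2. The bound $1/(n+k)$ on the gap in Section 5.2 of [3] should read $2/(n+k)$. For example, the gap is $4/9$ when $n=1$ and $k=2$. This does not affect the main theorem of [3].

Throughout, $C$ and $c$ are positive constants that may change from line to line. They are absolute unless we say otherwise. We write $\mu[f]$ for expectation and $D(\cdot\|\cdot)$ for relative entropy. Section 2 outlines the argument, Sections 3–8 prove the upper bounds, and Section 9 proves the lower bounds.

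**2. High-level proof description.** We describe a configuration by its *links*, which record the card lying directly above each card. Conditioning on some links, and gluing the linked cards together, gives a smaller top-swap chain. All our inductions use this fact.

2.1. *The relaxation time.* We condition on one link and induct on $N$, in the spirit of [4, 5]. The induction improves the constant at each step, unless the slowest eigenfunction is close to a sum of functions of single links. For such sums the rate can be computed directly.

2.2. *The mixing time.* A direct $L^2$ bound fails, because states with nearly all cards in one deck are left very slowly. We use two methods.

For $k=N^{o(1)}$ we change time to remove these traps. We count the small eigenvalues of the new chain, using the sharp gap and a local-to-global argument of the kind developed in [1, 13, 15]. A trace bound, as in [7], controls an average over starting states. This suffices because the deck sizes mix early.

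For larger $k$ the deck sizes mix too slowly, and we use entropy instead. The conditioning method of [11, 12, 16] gives the rate of entropy decay up to a factor 2, because each swap is charged to both of its cuts. We recover this factor for measures of small entropy. For these, a swap rarely breaks two informative links at once.

**3. Links and contraction.**

3.1. *The generator.* Put a marker called a *bottom* under each deck, and a marker called a *top* above it. The tops are labeled and move with the cards in a swap. Cards and bottoms are *sites*; cards and tops are *targets*. A configuration is encoded by the bijection $\sigma$ that maps each site to the target directly above it.

For $1\le k\le N$, let $\Omega_{N,k}$ be the set of configurations. It has $k(N-1)!$ elements. Let $\nu$ be the uniform measure on it, with $L^2$ norm $\|\cdot\|$. Let $x_i$ be the number of sites in deck $i$, and $x(a)$ the number in the deck containing $a$. We call $(x_1,\dots,x_k)$ the *shape* and write $x_{\max}=\max_ix_i$.

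Write $r\sim s$ if the sites $r,s$ are in the same deck. Let $\sigma^{rs}$ be $\sigma$ with its values at $r$ and $s$ exchanged. Define

$$\mathcal Lf(\sigma)=\sum_{\{r,s\}:\,r\not\sim s}\big(f(\sigma^{rs})-f(\sigma)\big),\qquad \mathcal E(f,g)=-\nu[f\mathcal Lg],\qquad \mathcal E(f)=\mathcal E(f,f).$$

The kernel $P=I+2N^{-2}\mathcal L$ becomes the top-swap chain when the labels of the tops are forgotten. It is irreducible for $k\ge2$, since the top-swap chain is, and since swaps at the highest sites permute the tops freely. Let $\lambda_{N,k}$ be the gap of $-\mathcal L$, so that

$$\tau(n,k)\le N^2/(2\lambda_{N,k}).\tag{3.1}$$

Let $X_t$ be the continuous-time chain with generator $\mathcal L$. We always start with uniformly random labels on the tops. They then stay uniform, and do not affect the distance to equilibrium.

3.2. *Contraction.* A *link* is a pair $e=(a,b)$ of a site and a different target. We regard $\sigma$ as a set of $N$ links, and call a subset of a configuration a *forest*. Let $F$ be a forest with $N-\ell$ links, where $\ell\ge1$. Discard the paths of $F$ that form complete decks, and contract each other path to one card, bottom or top. This identifies $\{\sigma\supset F\}$ with $\Omega_{\ell,k_F}$, where $k_F$ is the number of decks left. The swaps that preserve $F$ become the swaps of the smaller chain. In particular,

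$$\nu[F\subset\sigma]=\frac{k_F\,(\ell-1)!}{k\,(N-1)!}.\tag{3.2}$$

Order the sites uniformly at random, and let $F_i$ be the set of links of $\sigma$ at the first $i$ sites. A superscript $(\ell)$ marks a quantity computed in the system contracted along $F_{N-\ell}$. That system has $J_\ell$ decks, where $J_\ell$ counts the decks containing one of the last $\ell$ sites. For $\sigma\sim\nu$ and $2\le\ell\le N$,

$$E\big[\mathcal E^{(\ell)}(f,g)\big]=\frac{\ell(\ell-1)}{N(N-1)}\,\mathcal E(f,g),\tag{3.3}$$

$$E[\kappa_{J_\ell}]=\kappa_k\kappa_\ell/\kappa_N.\tag{3.4}$$

The first identity is immediate. For the second, it suffices to treat $\ell=N-1$ and iterate. The first site is the bottom of an empty deck with probability $k(k-1)/(N(N-1))$, and $\kappa_k-\kappa_{k-1}=2\kappa_k/(k(k-1))$. This gives (3.4).

For a card $a$ we have $\nu[N-x(a)]=\kappa_k(n-1)+k-1=\kappa_kN$. The deck of a given bottom or top has mean size $N/k$. Contracting one link therefore gives

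$$\nu[N-x(a)\mid\sigma(a)=b]\ge\kappa_k(N-1),\tag{3.5}$$

with equality when $a$ and $b$ are both cards.

3.3. *Correlations between links.* Let $G(j)=j$ or $G(j)=j\kappa_j$, and assume $G(k)>0$ and $N\ge3$. Put $p_F=G(k_F)/G(k)$ if $F$ is a forest, and $p_F=0$ otherwise. We regard a function $u$ on links as an $N\times N$ matrix whose other entries are zero. Let $Q(u)=\sum_{e\ne e'}p_{\{e,e'\}}u_eu_{e'}$.

LEMMA 3.1. *If $\sum_ep_eu_e=0$, then $Q(u)\le C\sum_ep_eu_e^2$. If all row and column sums of $(p_eu_e)$ vanish, then the same bound holds for $|Q(u)|$.*

PROOF. Put $y_e=p_eu_e$, so that $\sum y_e^2\le\sum p_eu_e^2$. The sum of $y_ey_{e'}$ over pairs in different rows and different columns is

$$\Big(\sum_ey_e\Big)^2-\sum_a\Big(\sum_by_{ab}\Big)^2-\sum_b\Big(\sum_ay_{ab}\Big)^2+\sum_ey_e^2.$$

For such a pair with $p_ep_{e'}>0$, the ratio $p_{\{e,e'\}}/(p_ep_{e'})$ equals 1, with three exceptions:

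- for a cycle of length two it is $0$;
- for a path bottom–card–top it is $G(k-1)/G(k)=1-O(1/k)$;
- for two bottom–top links it is $G(k)G(k-2)/G(k-1)^2=1-O(1/k^2)$.

There are $k$ bottoms and $k$ tops. By Cauchy–Schwarz, each exception changes the sum by $O(\sum y_e^2)$. □

Take $G(j)=j$ and use (3.2). Subtracting a constant from $u$, we get, for all $N\ge k\ge1$,

$$\operatorname{Var}_\nu\Big(\sum_au_{a\sigma(a)}\Big)\le\Big(1+\frac CN\Big)\sum_e\nu[e]u_e^2.\tag{3.6}$$

Call $u$ *centered* if all row and column sums of $(\nu[e]u_e)$ vanish. In that case the variance equals $(1+O(1/N))\sum_e\nu[e]u_e^2$.

**4. The spectral gap.** Let $\beta_N=\min_{2\le k\le N}\lambda_{N,k}/(\kappa_kN)$. It is positive, and the test function in Section 9.1 shows that $\beta_N\le1$ for $N\ge5$. By (3.1), the upper bound in Theorem 1.1 follows from the next result.

THEOREM 4.1. *We have $\inf_N\beta_N>0$ and $\beta_N\ge1-C/\log N$.*

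We first treat sums of functions of single links.

LEMMA 4.2. *Let $k\ge2$ and let $u$ be centered. Put $g=\sum_au_{a\sigma(a)}$ and $\theta=\sum_e\nu[e]u_e^2$. Then*

$$\mathcal E(g)\ge(\kappa_kN-C\sqrt N)\,\theta,\qquad\|\mathcal Lg\|\le CN\sqrt\theta.$$

PROOF. Let $\Pi$ record which cards and which top belong to each deck. Given $\Pi$, the decks are independent and uniform on $\Omega_{x_i,1}$. Let $S_i$ be the contribution of deck $i$ to $g$, and put $\bar S_i=\nu[S_i\mid\Pi]$. Let $e_i$ be the pair formed by the bottom and the top of deck $i$. The sum of $u_{ab}$ over all sites and targets of deck $i$ is $(x_i-1)\bar S_i+u_{e_i}$.

Now $-\mathcal Lg$ is the sum of $u_{r\sigma(r)}-u_{r\sigma(s)}$ over ordered pairs $r\not\sim s$. Summing over all pairs and subtracting those in the same deck gives

$$-\mathcal Lg=Ng-Y-Z,\qquad Y=\sum_ix_i(S_i-\bar S_i),\qquad Z=\nu[g\mid\Pi]-\sum_iu_{e_i}+\text{const}.$$

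Here $Z$ has mean zero, as the other terms do. The tops are uniformly permuted, and $\nu[e]\ge1/(2N)$ for every link. Hence $\operatorname{Var}_\nu(\sum_iu_{e_i})\le(k-1)^{-1}\sum_eu_e^2\le2N\theta$, and $\|Z\|\le C\sqrt{N\theta}$.

Conditional independence gives $\|Y\|\le N\|g\|$, which proves the second bound. It also gives, by (3.6) in each deck and then (3.5),

$$\nu[gY]=\sum_i\nu\big[x_i\operatorname{Var}(S_i\mid\Pi)\big]\le\sum_a\nu\big[(x(a)+C)u_{a\sigma(a)}^2\big]\le\big((1-\kappa_k)N+C\big)\theta.$$

Since $\|g\|^2=(1+O(1/N))\theta$, the first bound follows. □

PROOF OF THEOREM 4.1. Let $N$ be large, and choose $k$ attaining $\beta_N$. Let $-\mathcal Lf=\lambda f$, with $\lambda=\beta_N\kappa_kN$, $\nu[f]=0$ and $\|f\|=1$. Let $E_i$ be the event that deck $i$ is empty. We claim that

$$\frac{\kappa_k-\kappa_{k-1}}{\kappa_k}\sum_i\|1_{E_i}f\|^2\le CN^{-1/3}.\tag{4.1}$$

The prefactor is $2/(k(k-1))$, so this is clear for $k>N^{1/3}$. Suppose $k\le N^{1/3}$. From each state of $E_i$, exactly $n$ swaps leave $E_i$. From each other state, $k-1$ swaps enter it. Pairing the eigenvalue equation with $1_{E_i}f$ and using Cauchy–Schwarz gives

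$$(n-\lambda)\|1_{E_i}f\|\le\sqrt{n(k-1)}.$$

Since $n-\lambda\ge2N/(k+1)-k\ge N/k$, we get $\|1_{E_i}f\|^2\le k^3/N$. This proves (4.1).

Put $u_e=\nu[f\mid e\in\sigma]$, which is centered, and define $g,\theta$ as in Lemma 4.2. Then $\nu[fg]=\theta$ and $\|g\|^2=(1+O(1/N))\theta$. Hence $\theta\le1+C/N$ and $\|f-g\|^2\le1-\theta+C/N$.

Conditioning on $\sigma(a)$ leaves $k$ decks, unless $a$ is the bottom of an empty deck, in which case it leaves $k-1$. We also have $\sum_a\nu[\operatorname{Var}(f\mid\sigma(a))]=N-\theta$. So (3.3) with $\ell=N-1$, and (4.1), give

$$(N-2)\lambda\ge\beta_{N-1}\kappa_k(N-1)\big(N-\theta-CN^{-1/3}\big).$$

Since $(N-1)^2\ge N(N-2)$, it follows that

$$\beta_N\ge\beta_{N-1}\Big(1+\frac{1-\theta-CN^{-1/3}}{N-1}\Big).\tag{4.2}$$

In particular $\inf\beta_N>0$. On the other hand, Lemma 4.2 gives

$$\lambda\theta=\mathcal E(g)-\nu[(f-g)\mathcal Lg]\ge\kappa_kN\theta-C\sqrt N-CN\sqrt{1-\theta+C/N}.$$

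Thus $v_N=1-\beta_N$ satisfies $v_N^2\le C(1-\theta+C/N)$; this is trivial if $\theta\le1/2$. Substituting in (4.2),

$$v_N\le v_{N-1}-cv_N^2/N+CN^{-4/3}.$$

For a large constant $K$, induction now gives $v_N\le K/\log N$. □

**5. Higher eigenvalues.** Let $k\ge2$, and let $\ell_0$ be at least a large absolute constant. We use two laws $\mathbb P$ for $\sigma$ and the ordering of the sites. The *plain* law is the one of Section 3.2. The *tilted* law has density proportional to $\kappa_{J_{\ell_0}}$ with respect to it.

Under the tilted law, $\sigma$ has distribution $\pi=w\nu/\bar w$, where

$$w(\sigma)=E[\kappa_{J_{\ell_0}}\mid\sigma]\in(0,\kappa_k],\qquad\bar w=\nu[w]\ge\kappa_k\kappa_{\ell_0}.\tag{5.1}$$

The function $w$ depends only on the shape. By (3.2) and (3.4), for $i\le N-\ell_0$ the law of $F_i$ is proportional to $G(k_F)$. Here $G(j)=j$ in the plain case and $G(j)=j\kappa_j$ in the tilted case.

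5.1. *From local to global.* For a function $f$ of $\sigma$, put $f_i=\mathbb E[f\mid F_i]$ and $V_i=\mathbb E[f_i^2]$. The next lemma is a variant of the one-sided estimates in [1, 13, 15].

LEMMA 5.1. *Let $\rho=1-C/\ell_0\ge1/2$. Under either law, for $\ell\ge\ell_0$ and $1\le m\le N-\ell$,*

$$V_{N-\ell}\le e^{-\rho m(\ell-\ell_0)/N}\,\mathbb E[f^2]+\binom NmV_m.$$

*The last term may be omitted if $V_{m-1}=0$.*

PROOF. The sequence $V_i$ is nondecreasing. When $V_i>0$, put $d_i=i(1-V_{i-1}/V_i)$.

Let $i<N-\ell_0$, condition on $F_{i-1}$, and let $e,e'$ be the next two links. In the contracted system, the law of $e$ is $p_e$ times a constant of order $(N-i)^{-2}$. The law of $(e,e')$ is $p_{\{e,e'\}}$ times a constant of order $(N-i)^{-4}$. By Lemma 3.1, with $\gamma=C/(N-i)^2$,

$$\mathbb E\big[f_i(F_{i-1}+e)\,f_i(F_{i-1}+e')\big]\le V_{i-1}+\gamma(V_i-V_{i-1}).$$

Let $h=\frac1{i+1}\sum_{e\in F_{i+1}}f_i(F_{i+1}-e)$. By exchangeability, $\mathbb E[f_{i+1}h]=V_i$ and

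$$\mathbb E[h^2]\le V_i-\tfrac i{i+1}(1-\gamma)(V_i-V_{i-1}).$$

Cauchy–Schwarz gives $V_i^2\le V_{i+1}\mathbb E[h^2]$, and hence $d_{i+1}\ge(1-\gamma)d_i$.

Suppose $d_i\ge m$ for some $i\le N-\ell$. Then $d_j\ge\rho m$ for $i\le j\le N-\ell_0$, and

$$V_{N-\ell}\le V_{N-\ell_0}\prod_{j=N-\ell+1}^{N-\ell_0}(1-\rho m/j).$$

This is at most the first term of the lemma. If $V_{m-1}=0<V_{N-\ell}$, we are in this case, since the first $i$ with $V_i>0$ has $d_i=i\ge m$. In the remaining case,

$$V_{N-\ell}\le V_m\prod_{j=m+1}^{N-\ell}(1-m/j)^{-1}\le\binom NmV_m.\qquad\square$$

By (3.3) and the definition of $\beta_\ell$, under the plain law,

$$\mathcal E(f)\ge\beta_\ell\frac{N^2}\ell\,E\Big[\kappa_{J_\ell}\big(f-E[f\mid F_{N-\ell}]\big)^2\Big].\tag{5.2}$$

For $\ell\ge\ell_0$ we have $J_\ell\ge J_{\ell_0}$. Conditional expectation minimizes the mean square error, so under the tilted law,

$$\mathcal E(f)\ge\beta_\ell\bar w\frac{N^2}\ell\big(\pi[f^2]-V_{N-\ell}\big).\tag{5.3}$$

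5.2. *Counting eigenvalues.* The time-changed generator $\widetilde{\mathcal L}=(\kappa_k/w)\mathcal L$ is reversible for $\pi$. Its Dirichlet form is $\kappa_k\mathcal E/\bar w$.

PROPOSITION 5.2. *Let $\delta>0$ be small and let $\ell_0$ be large in terms of $\delta$. For $1\le m\le m_0=\lfloor\delta^2N/\ell_0\rfloor$, the operator $-\widetilde{\mathcal L}$ has at most $N^{2(m-1)}$ eigenvalues below $(1-C_0\delta)\kappa_kNm$. The constant $C_0$ is absolute.*

PROOF. The condition $V_{m-1}=0$ defines a subspace of codimension at most $N^{2(m-1)}$. Take $\ell=\lceil\delta N/m\rceil\ge\ell_0/\delta$. On this subspace, (5.3), Lemma 5.1 and Theorem 4.1 give $\mathcal E(f)\ge(1-C_0\delta)\bar wNm\,\pi[f^2]$. Apply the min–max principle. □

5.3. *A logarithmic Sobolev inequality.* For a probability $\mu=f\nu$, write $\operatorname{Ent}(f)=D(\mu\|\nu)$.

PROPOSITION 5.3. *If $N$ is large, $k\ge1$, $M\ge1$ and $f\le e^M$, then*

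$$\operatorname{Ent}(f)\le\frac{C\log N}N\,\mathcal E(\sqrt f)+CM\mu[x_{\max}>N/2]+C.$$

PROOF. Let $B=\{x_{\max}>N/2\}$. We may assume $\mu[B]\le1/2$, so that $k\ge2$. Take $\ell_0$ to be an absolute constant. We first show that if $i\ge1$ and the support $S$ of $\varphi$ has $\pi[S]\le4^{-i}$, then

$$\mathcal E(\varphi)\ge\frac{cNi}{\log N}\,\pi[\varphi^2].\tag{5.4}$$

For $i\le5\log N$, use the bound $\mathcal E(\varphi)\ge cN\operatorname{Var}_\pi(\varphi)$, which is the case $m=1$ of Proposition 5.2. For larger $i$, we may assume $S\neq\varnothing$, and then $i\le CN\log N$. Take

$$m=\lfloor\min\{i/(5\log N),\,N/(4\ell_0)\}\rfloor,\qquad\ell=\lceil N/(2m)\rceil.$$

Each possible value of $F_m$ has tilted probability at least $N^{-2m-2}$. Therefore

$$\binom NmV_m\le N^{5m}\pi[|\varphi|]^2\le N^{5m}\pi[S]\,\pi[\varphi^2]\le N^{-1}\pi[\varphi^2].$$

Now (5.4) follows from (5.3) and Lemma 5.1.

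We pass to entropy by the usual slicing argument; compare [14]. Put $b=\pi[f]$, $\varphi=\sqrt{f/b}$ and $\varphi_i=\min\{(\varphi-2^i)_+,2^i\}$. Then $\sum_i\mathcal E(\varphi_i)\le\mathcal E(\varphi)$, and (5.4) applies to $\varphi_i$. Hence

$$\pi[\varphi^2\log\varphi^2]\le C+C\sum_{i\ge1}i\,\pi[\varphi_i^2]\le C+\frac{C\log N}N\mathcal E(\varphi).$$

Outside $B$ we have $w\ge1/6$, so $1/12\le b\le C$. Finally, $\operatorname{Ent}(f)\le\nu[f\log(f/b)-f+b]$, and the integrand is nonnegative. Its integral over $B^c$ is at most $6b\,\pi[\varphi^2\log\varphi^2]$. Its integral over $B$ is at most $CM\mu[B]+C$. □

**6. Deck sizes.** The shape is itself a Markov chain. In a swap between decks $i$ and $j$, the new size of deck $i$ is the sum of independent uniform variables on $\{1,\dots,x_i\}$ and $\{0,\dots,x_j-1\}$.

A deck of size $y$ takes part in swaps at rate $y(N-y)$. Swaps after which a given deck has size $y$ occur at rate at most $ky$. So for $y\le N/2$,

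$$P[x_i(t)=y]\le2k/N+e^{-y(N-y)t}1_{\{x_i(0)=y\}}.\tag{6.1}$$

LEMMA 6.1. *From any start, $E[x_{\max}(t)]\le CNk^{-1/4}$ for all $t\ge11/N$.*

PROOF. We may assume that $k$ is large. Put $L=\lceil N/k\rceil$ and $W=\sum_i(L-x_i)_+$. Fix $t\ge10/N$ and let $\phi_s(y)=(L-y)_+e^{-y(N-y)(t-s)}$.

In the drift of $\sum_i\phi_s(x_i(s))$, the time derivative cancels the removal of old decks. What remains is at most $\sum_yk^2y\,\phi_s(y)$. Thus

$$W(t)\le kLe^{-Nt/2}+\frac{k^2L(L-1)}{2(N-L)}+\mathcal M,$$

where $\mathcal M$ is the final value of a mean-zero martingale. Each jump involves two old sizes and two new ones. By (6.1),

$$E[\mathcal M^2]\le4\sum_{y<L}\int_0^t\phi_s(y)^2\Big(k^2y+y(N-y)\sum_iP[x_i(s)=y]\Big)ds\le CkL^2.$$

Since $k(L-1)<N\le kL$, we get $\sum_i\min(x_i,L)=kL-W\ge0.47N-\mathcal M$. Therefore, except with probability $C/k$,

$$\sum_i(x_i-L)_+\le0.55N.\tag{6.2}$$

Let $s_r=\sum_ix_i^r$. A swap between decks $i$ and $j$ changes $s_2$ on average by $x_ix_j-(x_i^2+x_j^2+1)/3$. Summing with the rates $x_ix_j$ gives

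$$\mathcal Ls_2\le\tfrac12s_2^2-\tfrac13Ns_3.$$

Under (6.2), Cauchy–Schwarz gives $s_2\le NL+\sqrt{0.55Ns_3}$. We also have $s_2^2\le Ns_3$. So under (6.2), $\mathcal Ls_2\le-s_2^2/30+CN^2L^2$.

It follows that $z=E[s_2]/N^2$ satisfies $z'\le N^2(-z^2/30+C/k)$ for $t\ge10/N$. After a further time $1/N$ we have $z\le Ck^{-1/2}$. Now use $x_{\max}^2\le s_2$. □

LEMMA 6.2. *If $k\ge2$ and $\log k=o(\log N)$, then there is $t_1=o(\log N/N)$ such that, from any start, the shape at time $t_1$ is within $o(1)$ of equilibrium in total variation.*

PROOF. Put $R=\lfloor N^{1/3}\rfloor$ and $\mathcal G=\{\min_ix_i>R\}$. Let $F$ be a forest with $R-1$ links. We claim that the number of configurations of a given shape that contain $F$ is the same for all shapes in $\mathcal G$.

Fix decks $i,j$ and $o\in\{0,1\}$. Find the least $h$ such that $F$ has no link at site number $h$ of deck $i$ and none at site number $h+o$ of deck $j$, counting from the bottom. Then $h\le R$. Swapping at these two sites is an involution that preserves $F$ and turns $(x_i,x_j)$ into $(x_j-o,x_i+o)$. These moves connect all shapes in $\mathcal G$, which proves the claim.

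Let $f\ge0$ be a function of the shape, supported on $\mathcal G$, with $\nu[f]\le1$. Write $f=f^\circ+b1_{\mathcal G}$ with $\nu[f^\circ]=0$. Then $b\le2$, since $\nu[\mathcal G]\ge1/2$ by (6.1). The claim shows that $V_{R-1}=0$ for $f^\circ$ under the plain law.

Take $\ell=\lceil KN/R\rceil$, with $K$ a large constant. Lemma 5.1 gives $V_{N-\ell}\le\|f\|^2/8+8$ for $f$. On $\mathcal G$ we also have $P[J_\ell=1\mid\sigma]\le(1-R/N)^{\ell-1}\le1/8$. So (5.2) yields

$$\mathcal E(f)\ge cNR\,(\|f\|^2-16).\tag{6.3}$$

By (6.1), the shape is in $\mathcal G$ at time $4\log(k\log N)/N$ with probability $1-o(1)$. From then on, kill it when it leaves $\mathcal G$. The killing rate is at most $k^2R^2=o(N)$, so in time $1/N$ we lose mass $o(1)$.

The density of the surviving shape has $\|f\|^2\le N^k$ at the start, and $\frac d{dt}\|f\|^2=-2\mathcal E(f)$. By (6.3), it has $\|f\|^2\le17$ after time $1/N$. By Theorem 4.1, a further time $\sqrt{\log N}/N$ without killing completes the proof. □

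**7. Entropy decay.** Let $\mu=f\nu$ be a probability with $f>0$. Along the chain, $\frac d{dt}\operatorname{Ent}(f)=-\mathcal E(f,\log f)$. Let $\nu_0$ be uniform on all bijections from sites to targets, so that $\nu\le N\nu_0$. For all sites $a$ and targets $b$, put

$$u_{ab}=N\mu[\sigma(a)=b],\qquad H_1=\frac1N\sum_{a,b}\Psi(u_{ab}),\qquad\Psi(u)=u\log u-u+1.$$

Thus $H_1$ is the sum of the relative entropies of the $\sigma(a)$ with respect to the uniform law.

In this section, contracted quantities refer to $\mu$ conditioned on $F_{N-j}$, and they are averaged over $\sigma\sim\mu$. By (3.3), the average of the contracted form $\mathcal E(f,\log f)$ is at most $(j/N)^2\mathcal E(f,\log f)$. The chain rule gives

$$\operatorname{Ent}(f)\le D(\mu\|\nu_0)=\sum_{j=1}^N\frac1jE[H_1^{(j)}].\tag{7.1}$$

We will use the elementary inequality

$$p\log(p/p')\ge p\log A-p'A+p\qquad(p,p',A>0).\tag{7.2}$$

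7.1. *Crude bounds.*

LEMMA 7.1. *Fix $\eta\in(0,1/2)$. For large $N$,*

$$\operatorname{Ent}(f)\le\frac2N\mathcal E(f,\log f)+C\mu[x_{\max}]\log^2N,\tag{7.3}$$

$$\operatorname{Ent}(f)\le\frac2{\eta N}\mathcal E(f,\log f)+\Big(3\eta+\mu[x_{\max}>(1-2\eta)N]\Big)N\log N.\tag{7.4}$$

PROOF. For any positive matrix $A$, (7.2) and the symmetry of swaps give

$$2\mathcal E(f,\log f)\ge\mu\Big[\sum_r\sum_{s\not\sim r}\big(\log A_{r\sigma(r)}-A_{r\sigma(s)}+1\big)\Big].$$

Take $A=u$, which is positive on links. The sum over all $r,s$ has mean $NH_1$, and each term is at most $1+\log N$. Hence

$$NH_1\le2\mathcal E(f,\log f)+(1+\log N)\,\mu\Big[\sum_rx(r)\Big].$$

Apply this to each contracted system in (7.1). There the mean of $\sum_rx(r)$ is at most $j+j^2\mu[x_{\max}]/N$. This gives (7.3).

Taking $A=\max(u,1)$ instead, we get

$$2\mathcal E(f,\log f)\ge\eta N\Big(H_1-\log N\sum_r\mu[N-x(r)<\eta N]\Big)-N^2.$$

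Again apply this in (7.1). Let $j\ge\eta N$ and suppose $x_{\max}\le(1-2\eta)N$. By Chebyshev's inequality, a random remaining site has at least $\eta j$ remaining sites outside its deck with probability $1-o(1)$. For $j<\eta N$ we bound the exceptional probability by 1. This gives (7.4). □

7.2. *A concentration estimate.* We use two standard inequalities. A mean-zero martingale with increments at most $b$ and total conditional variance at most $v$ exceeds $C(\sqrt{vt}+bt)$ in absolute value with probability at most $2e^{-t}$ [10]. A function of independent variables, with bounded differences $b_a$, deviates from its mean by more than $(t\sum b_a^2)^{1/2}$ with probability at most $2e^{-t}$ [17].

LEMMA 7.2. *Let $N$ be large and let $z$ be a uniform bijection from $\mathbb Z_N$ to an $N$-element set. Let $y$ be a matrix with zero diagonal and $|y_{ab}|\le\theta$. Fix $d\ne0$, $A\subset\mathbb Z_N$ and $t\ge1$. With probability at least $1-CN^2e^{-t}$,*

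$$\Big|\sum_{p\in A}y_{z_pz_{p+d}}\Big|\le C\bigg(\frac1N\Big|\sum_{a,b}y_{ab}\Big|+\Big(\frac tN\sum_{a,b}y_{ab}^2\Big)^{1/2}+\theta t\bigg).$$

PROOF. Split the pairs $(p,p+d)$ into nine matchings, each with at most $N/4$ pairs. In one matching, reveal $z$ one pair at a time. At least $N/2$ symbols always remain. So the total conditional variance is at most $C\sum y_{ab}^2/N$, and the first inequality above handles the martingale part.

Each conditional mean is $O(N^{-2})$ times $\sum_{a,b\in R}y_{ab}$, where $R$ is a uniform set of a given size. Realize $R$ as a Bernoulli subset conditioned on its size, an event of probability at least $1/(N+1)$. The bounded differences satisfy $\sum b_a^2\le4N\sum y_{ab}^2$. The second inequality bounds the sum over $R$ by $|\sum y_{ab}|+C(Nt\sum y_{ab}^2)^{1/2}$. Now add up the at most $N$ conditional means. □

7.3. *The sharp rate.* From here to the end of the section, constants may depend on $\delta$.

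LEMMA 7.3. *Fix $\delta\in(0,1)$. Let $N$ be large, $k\ge1$, $M\ge\log N$ and $f\le e^M$. For every $\theta\in(0,1]$,*

$$(1-\delta)NH_1\le\mathcal E(f,\log f)+CN+C\log^2N\,\big(M^2+\theta N+M\mu[x_{\max}]/\theta\big).$$

PROOF. Let $\epsilon>0$ be small in terms of $\delta$. Put

$$\hat u=\max(u,2\epsilon),\qquad v=\hat u-1,\qquad y=\min(v,1).$$

We abbreviate $y_{r\sigma(r)}$ to $y_r$, and likewise for other matrices.

Carlen, Lieb and Loss [6] proved that $\nu_0[\prod_ag_a(\sigma(a))]\le\prod_a\nu_0[g_a(\sigma(a))^2]^{1/2}$ for nonnegative $g_a$. Taking $g_a(b)=\sqrt{u_{ab}}$ in the variational formula for entropy gives $H_1\le2D(\mu\|\nu_0)\le4M$. Both $y^2$ and $|y-(u-1)|$ are at most $C\Psi(u)$. Hence

$$\sum_{a,b}y_{ab}^2+\Big|\sum_{a,b}y_{ab}\Big|\le CNM.$$

*Step 1: typical configurations.* We claim that, outside an event of $\mu$-probability $N^{-3}$,

$$\sum_ry_r^2+\Big|\sum_ry_r\Big|\le CM,\tag{7.5}$$

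$$\Big|\sum_{r\sim s}(y_{r\sigma(r)}-y_{r\sigma(s)})\Big|\le C\big(N+Mx_{\max}/\theta+\theta N\log^2N\big).\tag{7.6}$$

It suffices to bound the $\nu$-probability of failure by $e^{-4M}$. Generate $\nu$ by placing the sites uniformly on $\mathbb Z_N$, with $z_p$ at position $p$, and starting a new deck at each bottom. Assign the tops by an independent uniform bijection from bottoms to tops, each deck receiving the top assigned to the next bottom. Condition on this bijection and use it to identify tops with bottoms. Then $\sigma(z_p)=z_{p+1}$. Removing the diagonal of $y$ changes its sums by at most $N$.

Apply Lemma 7.2 to the matrix $(y_{ab}^2)$ with $t=CM$. This gives $\sum_py_{z_pz_{p+d}}^2\le CM$ for all $d\ne0$. So the entries with $|y|>\theta$ contribute at most $CM/\theta$ to any sum over $p$. The other entries of $y$ have total at most $CNM/\theta$ in absolute value.

Apply Lemma 7.2 to these other entries with $t=C(M+q\log N)$, and take a union bound. We find that, for all $d\ne0$, all $q\ge1$ and all unions $A$ of at most $q$ arcs,

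$$\Big|\sum_{p\in A}y_{z_pz_{p+d}}\Big|\le C\big(M/\theta+\theta q\log N\big).\tag{7.7}$$

The case $\theta=q=1$ completes the proof of (7.5).

For (7.6), group the pairs $(r,s)$ by their difference $d$ in height within the deck, where $0<|d|<x_{\max}$. For each $d$, the positions of $r$ form at most $N/|d|$ arcs. Apply (7.7) with offsets $1$ and $d+1$, and sum over $d$. The diagonal terms contribute at most $2N$.

*Step 2: a variational bound.* Let $W,W'\ge-1$, and write $W_+=\max(W,\epsilon)$. Define

$$\Gamma(W,W')=\log W_+-W'+1-7\cdot1_{\{W<\epsilon\}}W'_+.$$

Add (7.2) with $A=W_+\exp(2\cdot1_{\{W'<\epsilon\}})$ to its mirror image. Since $2\cdot1_{\{W'<\epsilon\}}-W'_+\ge-W'$, we obtain

$$(p-p')\log(p/p')\ge p\,\Gamma(W,W')+p'\,\Gamma(W',W).$$

For a pair $\{r,s\}$, take $W=1+v_r+v_s$ and $W'=1+v_{r\sigma(s)}+v_{s\sigma(r)}$. These are exchanged by the swap, so

$$\mathcal E(f,\log f)\ge\mu\Big[\sum_{\{r,s\}:\,r\not\sim s}\Gamma(W,W')\Big].\tag{7.8}$$

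*Step 3: summing over pairs.* Put $\omega=1-1/\hat u$. Then $|\omega|\le C|y|$ and $\omega=y+O(y^2)$. Since $W=\hat u_r\hat u_s(1-\omega_r\omega_s)$, we have

$$\log W_+\ge\log\hat u_r+\log\hat u_s-\omega_r\omega_s-C\omega_r^2\omega_s^2\log N.$$

Indeed, if $|\omega_r\omega_s|\le1/2$, expand the logarithm. Otherwise use $W_+\ge\epsilon$ and $\hat u\le N$.

The sum of $\omega_r\omega_s$ over pairs in different decks is at most $\frac12(\sum_r\omega_r)^2$. By (7.5), the last two terms therefore cost at most $CM^2\log N$ in total.

If $W<\epsilon$, then $y_r,y_s<-\epsilon$. By (7.5), at most $CM$ sites have this property. So for any constant $K>e$, the last term of $\Gamma$ costs at most

$$CKM^2+7\sum_{u_{ab}>K}u_{ab}\le CKM^2+\frac{7NH_1}{\log K-1}.$$

Choose $K$ so that the second term is at most $\delta NH_1/2$.

The remaining terms in (7.8) add up to

$$\sum_r\sum_{s\not\sim r}\big(\log\hat u_r-v_{r\sigma(s)}\big).$$

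If we sum over all $r,s$ instead, the mean is $\sum_{a,b}(u_{ab}\log\hat u_{ab}-\hat u_{ab}+1)$. For small $\epsilon$, this is at least $(1-\delta/2)NH_1$.

To bound the added terms, use $\log\hat u\le y+y^2\log N$ and $v\ge y$. Their sum is at most the left side of (7.6) plus $CMx_{\max}\log N$. Finally, on the exceptional event of Step 1 all the errors are $O(N^2\log N)$, so that event is negligible. □

PROPOSITION 7.4. *Fix $\delta,\alpha\in(0,1/2)$. Let $N$ be large. Suppose that $f\le e^M$, with $\log N\le M\le N^{1-\alpha}$, and that $\mu[x_{\max}]\le N^{1-\alpha}$. Then*

$$\operatorname{Ent}(f)\le\frac{1+\delta}N\,\mathcal E(f,\log f)+MN^{-\alpha/3}+C\log\log N.$$

PROOF. Put $\ell=\lfloor N/\log^3N\rfloor$. Every link has $\nu$-probability at least $1/N$, except that for bottom–top links the bound is $(k-1)/(kN)$. So replacing the uniform law by the marginals of $\nu$ increases $H_1$ by at most 2. The chain rule with respect to $\nu$ gives

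$$\operatorname{Ent}(f)\le\sum_{j>\ell}\frac{E[H_1^{(j)}]+2}j+E[\operatorname{Ent}^{(\ell)}].$$

For each $j$, we have $\nu[f\mid F_{N-j}]\ge N^{-5}$ except with $\mu$-probability $N^{-5}$. The exception is negligible, since all the entropies are at most $N\log N$. Otherwise the contracted density is at most $e^{6M}$. Contraction does not increase $x_{\max}$.

Apply Lemma 7.3 with $\delta/4$ in place of $\delta$, and with $\theta=N^{-\alpha/2}$. The sum over $j$ is at most

$$\frac{\mathcal E(f,\log f)}{(1-\delta/4)N}+C\log\log N+CMN^{-\alpha/2}\log^5N.$$

By Proposition 5.3 and the inequality $\mathcal E(\sqrt f)\le\mathcal E(f,\log f)$,

$$E[\operatorname{Ent}^{(\ell)}]\le\frac{C\ell\log N}{N^2}\mathcal E(f,\log f)+\frac{CM\mu[x_{\max}]}\ell+C.$$

Adding the two bounds proves the proposition. □

**8. Mixing with $k$ decks.** We now prove the upper bound in Theorem 1.2. One unit of continuous time corresponds to $N^2/2$ steps, so the target time is

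$$t_*=\frac{\log n}{\kappa_kN}.$$

Passing to subsequences, we may assume that one of three cases holds: $\log k=o(\log N)$; or $N^\beta\le k\le n^3$ for some fixed $\beta>0$; or $k\ge n^3$. All estimates below are uniform in the starting state.

8.1. *Returning to discrete time.* The following argument is taken from Basu, Hermon and Peres [2].

LEMMA 8.1. *Let $T$ be a stopping time for $X$. Let $\mathcal A$ be an event determined at time $T$, on which $T\le t$, where $t\ge1/N$. Suppose that $P[X_T\in\cdot\,;\mathcal A]$ has a density of $L^2(\nu)$ norm at most $K$. For fixed $\delta>0$, after $\lceil(1+\delta)N^2t/2\rceil+s$ steps the discrete chain is within*

$$P[\mathcal A^c]+CKe^{-cs/N}+o(1)$$

*of equilibrium.*

PROOF. We have $P(\sigma,\sigma)\ge1/N$. With Theorem 4.1, this shows that all nontrivial eigenvalues of $P$ have modulus at most $1-c/N$.

Starr's inequality [20] (see also [2], Section 2) states that $\|\sup_r|P^{2r}\varphi|\|\le2\|\varphi\|$ for any reversible kernel. For $\varphi=1_B-\nu[B]$, the function $\varphi^*=\sup_{r\ge s}|P^r\varphi|$ therefore satisfies $\|\varphi^*\|\le Ce^{-cs/N}$.

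Run $X$ as the discrete chain driven by a Poisson clock of rate $N^2/2$. With probability $1-o(1)$, at most $(1+\delta)N^2t/2$ steps occur by time $t$. Apply the strong Markov property at $T$, and use $E[\varphi^*(X_T);\mathcal A]\le K\|\varphi^*\|$. □

Write $f_t$ for the density of $X_t$. If $\mu=f\nu$ is a probability, Markov's inequality gives

$$\mu[f>e^M]\le(\operatorname{Ent}(f)+1)/M.\tag{8.1}$$

8.2. *Few decks.* Suppose $\log k=o(\log N)$, so that $\log N\sim\log n$. By Lemma 6.2, the shape is within $o(1)$ of equilibrium from time $t_1$ on. For small $\eta$,

$$\nu[x_{\max}>(1-2\eta)N]\le k(4\eta)^{k-1}\le8\eta.$$

Put $t_2=t_1+\sqrt{\log N}/N$. Integrating (7.4) gives $\operatorname{Ent}(f_{t_2})\le C\eta N\log N$ for every fixed small $\eta$. By (8.1), there is $M=o(N\log N)$ such that $f_{t_2}(X_{t_2})\le e^M$ with probability $1-o(1)$.

Fix a small $\delta$, and take $\ell_0\ge\delta^{-2}$ as in Proposition 5.2. Put $s=(1+C_1\delta)\log N/(\kappa_kN)$, where $C_1$ is chosen so that $(1+C_1\delta)(1-C_0\delta)\ge1+\delta$.

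Let $(\gamma_i,\phi_i)$ be the eigenvalues and $\pi$-orthonormal eigenfunctions of $-\widetilde{\mathcal L}$. Call $i$ *low* if $0<\gamma_i<(1-C_0\delta)\kappa_kNm_0$, and set

$$\Phi=\sum_{i\text{ low}}e^{-2\gamma_is}\phi_i^2.$$

Proposition 5.2 gives

$$\pi[\Phi]\le\sum_{m\ge1}N^{2m}N^{-2m(1+\delta)}=o(1).$$

Relabeling cards and tops commutes with $\widetilde{\mathcal L}$, so $\Phi$ depends only on the shape. By (5.1), we also have $\nu[1-w/\kappa_k]\le2\delta^2$. Therefore $X_{t_2}$ lies in

$$B=\{f_{t_2}\le e^M,\ w\ge\kappa_k/2,\ \Phi\le1\}$$

with probability at least $1-C\delta$.

Evolve the law of $X_{t_2}$, restricted to $B$, under $\widetilde{\mathcal L}$ for time $s$. We bound its density in $L^2(\pi)$. The constant part has norm at most 1. The low part has norm at most $\max_B\sqrt\Phi\le1$, by the triangle inequality. The rest has norm at most $2e^MN^{-m_0}=o(1)$. Since $\pi\le2\nu$, the density with respect to $\nu$ has norm at most 5.

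This evolved measure is $P[X_T\in\cdot\,;X_{t_2}\in B]$, where $T$ is defined by

$$\int_{t_2}^Tw(X_r)\,dr=\kappa_ks.$$

The shape is already mixed, so Markov's inequality applied to $\int(1-w/\kappa_k)$ gives $P[T>t_2+(1+\delta)s]\le C\delta$. By Lemma 8.1, the discrete chain is within $C\delta+o(1)$ of equilibrium after $(1+C\delta)N^2t_*/2$ steps. As $\delta$ is arbitrary, this proves the upper bound.

8.3. *Many decks.* Suppose $N^\beta\le k\le n^3$. Then $\kappa_k\to1$ and $\log N\le4\log n$. Fix a small $\delta$, and put $\alpha=\min(\delta,\beta/10)$.

We will *truncate* the law a bounded number of times. If its entropy is at most $H$, we condition on the density being at most $e^{(H+1)\log N}$ at the current state. By (8.1), each truncation discards probability at most $1/\log N$. So the conditioned law is always at most twice the true law. By Lemma 6.1, it satisfies $\mu[x_{\max}]\le N^{1-2\alpha}$ from time $11/N$ on.

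The initial entropy is at most $n\log N$. By (7.3), after a further time $4\alpha\log N/N$ the entropy is also at most $CN^{1-2\alpha}\log^2N$. After truncating, the density is at most $e^M$ with

$$M=\min(n,N^{1-2\alpha})\log^4N\le N^{1-\alpha}.$$

Now run the chain for a period of length $(1+\delta)\alpha\log N/(3N)$. The bound $f\le e^M$ persists. By Proposition 7.4, the entropy at the end of the period is at most

$$2MN^{-\alpha/3}+C\log\log N.$$

Truncating again replaces $M$ by $3MN^{-\alpha/3}\log N+\log^2N$.

After $\lceil3\log n/(\alpha\log N)\rceil+1$ periods we have $M\le2\log^2N$. One more period brings the entropy down to $C\log\log N$. The total time used is at most $(1+C'\delta)t_*$, with $C'$ absolute.

By (8.1), discarding a further probability $o(1)$ leaves a density bounded by $e^{\sqrt{\log N}}$. Lemma 8.1, with $s=\lceil N\log^{2/3}N\rceil$, completes this case.

8.4. *Very many decks.* Suppose $k\ge n^3$. Describe the state by the site below each card. Compare it with the process in which each card, independently, resets this site to each of the $N$ possible values at rate 1.

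Both processes move any card to the bottom of any empty deck at rate 1. All their other transitions have total rate $O(n^2)$. So they can be coupled to agree until time $t=(1+\delta)\log n/N$ with probability $1-O(n^2t)=1-o(1)$.

By that time, every card has been reset with probability $1-o(1)$. The second process is then uniform on $N^n$ states. A fraction at least $(1-n/N)^n=1-o(1)$ of these are configurations. So $X_t$ is within $o(1)$ of $\nu$. Apply Lemma 8.1 with $\mathcal A=\{f_t(X_t)\le2\}$ and $s=\lceil N\sqrt{\log n}\rceil$. This ends the proof of the upper bound in Theorem 1.2.

**9. Matching lower bounds.**

9.1. *The relaxation time.* Let $n\ge3$, and let $a,b,b'$ be distinct cards. Take

$$f=1_{\{\sigma(a)=b\}}-1_{\{\sigma(a)=b'\}}.$$

Then $\nu[f]=0$ and $\nu[f^2]=2/(N-1)$. Given $\sigma(a)=b$, this link is broken at mean rate $\kappa_k(N-1)$, by (3.5). It is replaced by $(a,b')$ at mean rate $\kappa_k$. Hence $\mathcal E(f)=\kappa_kN\nu[f^2]$. Since $f$ ignores the labels of the tops, $\tau(n,k)\ge N/(2\kappa_k)$.

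For $n\le2$ we use the test function of [3], the indicator that the first deck is empty. It has $\mathcal E(f)/\operatorname{Var}_\nu(f)=N-1=\kappa_kN(1+O(1/N))$. This completes the proof of Theorem 1.1.

9.2. *The mixing time.* Fix $\delta\in(0,1)$. Put $t=(1-\delta)t_*$ and $\Lambda=(1-\delta/2)\log n$, and let $X_0\sim\nu$. Say that a card $b$ *dies* at the first swap using the site that was initially below it. While alive, it dies at rate $N-x(b)$. At time $t$, stop the chain and let the remaining cards die independently at rate $N$.

Let $I_b$ be the event that $b$ is alive when its integrated death rate reaches $\Lambda$. Multiply the indicator that $b$ is alive by the exponential of this integral, and stop when the integral reaches $\Lambda$. The result is a bounded martingale, so $P[I_b]=e^{-\Lambda}$.

Two cards die together at rate at most 1, and only before time $t$. Applying Gronwall's inequality to the product of their martingales gives $P[I_b\cap I_{b'}]\le e^{t-2\Lambda}$. Since $t\to0$, Chebyshev's inequality shows that, with probability $1-o(1)$, the number of events $I_b$ that occur is $(1+o(1))n^{\delta/2}$.

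Until $b$ dies, the chain evolves as the contracted chain in which the link below $b$ is frozen. Writing $P'$ for the law of that chain, we have

$$P[I_b,\ b\text{ dies by time }t]\le e^{-\Lambda}\,P'\Big[\int_0^t(N-x(b))\,ds>\Lambda\Big].\tag{9.1}$$

If $\kappa_k\ge1-\delta/2$, then $Nt\le\Lambda$ and the right side vanishes. Otherwise $k$ is bounded, and the site below $b$ is a card with probability $1-o(1)$. Given that card, the contracted chain is stationary. By (3.5), the integral has mean at most $(1-\delta)\log n$. Its variance is at most $2N^2t/\lambda_{N-1,k}=O(\log n)$. So in both cases (9.1) is $o(e^{-\Lambda})$.

By Markov's inequality, with probability $1-o(1)$ at least $\frac12n^{\delta/2}$ cards lie on the same site in $X_t$ as in $X_0$. If $X_t$ is replaced by an independent sample from $\nu$, the expected number of such cards is $n/(N-1)\le1$. Hence, from some starting state, the distance to equilibrium at time $t$ is $1-o(1)$.

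The number of discrete steps by time $t$ is $(1+o(1))N^2t/2$ in probability, and the distance to equilibrium decreases with the number of steps. So for every $\varepsilon\in(0,1)$ and large $n$,

$$t_{\rm mix}(\varepsilon)\ge(1-2\delta)\,\frac{N\log n}{2\kappa_k}.$$

This completes the proof of Theorem 1.2. □

## REFERENCES

[1] ALEV, V. L. and LAU, L. C. (2020). Improved analysis of higher order random walks and applications. In *Proc. 52nd ACM Symposium on Theory of Computing*.

[2] BASU, R., HERMON, J. and PERES, Y. (2017). Characterization of cutoff for reversible Markov chains. *Ann. Probab.* **45**. arXiv:1409.3250.

[3] BHATNAGAR, N., CAPUTO, P., TETALI, P. and VIGODA, E. (2007). Analysis of top-swap shuffling for genome rearrangements. *Ann. Appl. Probab.* **17** 1424–1445.

[4] CANCRINI, N., CAPUTO, P. and MARTINELLI, F. (2006). Relaxation time of $L$-reversal chains and other chromosome shuffles. *Ann. Appl. Probab.* **16** 1506–1527.

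[5] CARLEN, E. A., CARVALHO, M. C. and LOSS, M. (2003). Determination of the spectral gap for Kac's master equation and related stochastic evolution. *Acta Math.* **191** 1–54.

[6] CARLEN, E. A., LIEB, E. H. and LOSS, M. (2006). An inequality of Hadamard type for permanents. *Methods Appl. Anal.* **13**. arXiv:math/0508096.

[7] DIACONIS, P. and SHAHSHAHANI, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* **57** 159–179.

[8] DURRETT, R. (2003). Shuffling chromosomes. *J. Theoret. Probab.* **16** 725–750.

[9] DURRETT, R. (2003). Genome rearrangement: Recent progress and open problems. Survey, Cornell Univ.

[10] FREEDMAN, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

[11] GAO, F. and QUASTEL, J. (2003). Exponential decay of entropy in the random transposition and Bernoulli–Laplace models. *Ann. Appl. Probab.* **13** 1591–1600.

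[12] GOEL, S. (2004). Modified logarithmic Sobolev inequalities for some models of random walk. *Stochastic Process. Appl.* **114** 51–79.

[13] GOTLIB, R. and KAUFMAN, T. (2022). Fine grained analysis of high dimensional random walks. arXiv:2208.03241.

[14] HERMON, J. and PERES, Y. (2018). A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities. *Probab. Theory Related Fields* **170**.

[15] KAUFMAN, T. and OPPENHEIM, I. (2020). High order random walks: Beyond spectral gap. *Combinatorica* **40**. arXiv:1707.02799.

[16] LEE, T.-Y. and YAU, H.-T. (1998). Logarithmic Sobolev inequality for some models of random walks. *Ann. Probab.* **26** 1855–1873.

[17] MCDIARMID, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics* 148–188. Cambridge Univ. Press.

[18] MORRIS, B. (2009). Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain. *Ann. Probab.* **37**. arXiv:0802.0339.

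[19] SANKOFF, D. and FERRETTI, V. (1996). Karyotype distributions in a stochastic model of reciprocal translocation. *Genome Res.* **6** 1–9.

[20] STARR, N. (1966). Operator limit theorems. *Trans. Amer. Math. Soc.* **121** 90–115.
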